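\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.8cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\setlist[enumerate]{label=(\roman*)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\A}{\mathcal{A}}
\newcommand{\V}{\mathbf{V}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\hT}{\widehat{T}}

\title{\bfseries Kesten's criterion for graph extensions\\ and its critical modulus of continuity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
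We study walks on a graph which are driven by a stationary measure on a full shift. Jaerisch, Rocha and Stadlbauer proved that the graph is amenable if and only if the associated transfer operator has spectral radius one, assuming a H\"older continuous logarithmic Jacobian, topological transitivity and uniform loops. We remove the last two hypotheses and find the exact order of regularity which replaces the first. The criterion holds whenever the $n$-th variation of the logarithmic Jacobian is $o(n^{-1/2})$, and it fails for a walk on the $3$-regular tree with variations $O(n^{-1/2})$. In the H\"older case we prove a Cheeger inequality with the optimal exponent.

As applications, we characterise co-amenable subgroups and raise the constant in the uniqueness theorem for $g$-measures of Berger, Conache, Johansson and \"Oberg from $2$ to $2\sqrt2$.
\end{abstract}

\section{Introduction and statement of main results}

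By the theorems of Kesten and Day (\cite{Kesten,Day}), a countable group is amenable precisely when the Markov operator of a non-degenerate random walk on it has spectral radius one. The purpose of this paper is to determine how much dependence between the increments this criterion tolerates. We work with the graph extensions introduced by Jaerisch, Rocha and Stadlbauer in \cite{JRS}.

Let $\A$ be a finite or countable alphabet and let $\theta$ be the shift on $X:=\A^{\{0,1,\ldots\}}$. A \emph{$g$-function} is a map $g:X\to(0,1]$ with $\sum_{a\in\A}g(ax)=1$ for all $x$. A \emph{$g$-measure} is a $\theta$-invariant probability $\mu$ with $d\mu/d\mu\circ\theta=g$ (see \cite{Keane}). The memory of $\mu$ is measured by the non-increasing sequence of variations
\[
\delta_n:=\sup\{|\log g(awx)-\log g(awy)| : a\in\A,\ w\in\A^n,\ x,y\in X\},\qquad n\ge0 .
\]
Let $\G$ be a graph with an at most countable vertex set $\V$. For each $a\in\A$, let $\kappa_a$ be a bijection of $\V$ such that all pairs $(v,\kappa_a(v))$ are edges. The associated \emph{graph extension} and its transfer operator are
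\[
T(x,v):=(\theta x,\kappa_{x_0}(v)),\qquad \hT F(x,v):=\sum_{a\in\A}g(ax)F(ax,\kappa_a^{-1}(v)).
\]
We write $\rho(\hT)$ for the spectral radius of $\hT$ on the space $\cH_\infty$ of functions with finite norm $(\sum_v\|F(\cdot,v)\|_{\infty}^2)^{1/2}$. The graph is $\mu$-amenable in the sense of \cite{JRS} if and only if the isoperimetric constant
\[
\iota:=\inf\Big\{\frac1{2|K|}\sum_{a\in\A}\mu[a]\,|\kappa_a(K)\triangle K| : K\subset\V,\ 0<|K|<\infty\Big\}
\]
vanishes (cf.\ Proposition \ref{prop:folner}). Here $[w]$ denotes the cylinder of a word $w$.

Theorem A of \cite{JRS} states that $\mu$-amenability is equivalent to $\rho(\hT)=1$ under three hypotheses: $\delta_n$ decays exponentially, $T$ is topologically transitive, and $T$ has \emph{uniform loops}, meaning that finitely many of the $\kappa_a$ suffice to fix each vertex at least once. It builds on the results of Stadlbauer and Jaerisch for group extensions (\cite{Stadlbauer,Jaerisch}). For subshifts of finite type, Dougall and Coulon, Dal'Bo \& Sambusetti obtained uniform spectral gaps under visibility conditions (\cite{Dougall19,CDS}), the latter for arbitrary group actions. Dougall also treated group extensions of strongly positively recurrent Markov shifts (\cite{Dougall}). In all of these works, the implication from non-amenability to a gap is proved for (locally) H\"older continuous potentials, where bounded distortion is available.

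Our first result makes no assumption on the extension and does not need bounded distortion. Its only hypothesis is
\begin{equation}\label{eq:hyp}
\delta_0<\infty\quad\text{and}\quad\liminf_{n\to\infty}\frac1{\log n}\sum_{j<n}\delta_j^2<8 .
\end{equation}
The second condition holds if $\sum\delta_n^2<\infty$, and more generally if $\limsup\sqrt n\,\delta_n<2\sqrt2$.

\medskip
\noindent\textbf{Theorem A} (cf.\ Theorem \ref{thm:main})\textbf{.}
\textit{Assume \eqref{eq:hyp}. Then, for every graph extension, the following are equivalent.
\begin{enumerate}
\item $\G$ is $\mu$-amenable.
\item $\rho(\hT)=1$.
\item For every $\epsilon>0$, some finite non-empty $K\subset\V$ satisfies
\[\sum_{v\in\V}\int|\hT\1_{X\times K}-\1_{X\times K}|(x,v)\,d\mu(x)\le\epsilon|K|.\]
\end{enumerate}}

The proof inserts a long word with independent letters into the process at a random position. On a non-amenable graph this word produces an arbitrarily strong contraction. Condition \eqref{eq:hyp} ensures that the insertion cannot be reliably detected, however long the word is.

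It is then tempting to conjecture that continuity of $g$ is enough. This is false, and Theorem A already reaches the critical order.

\medskip
\noindent\textbf{Theorem B} (cf.\ Theorem \ref{thm:example})\textbf{.}
\textit{There are a $g$-function on a finite alphabet with $\inf g>0$ and $\delta_n=O(n^{-1/2})$, and a topologically transitive extension with uniform loops, such that for every $g$-measure $\mu$ the graph is not $\mu$-amenable and $\rho(\hT)=1$. Moreover, the return probabilities do not decay exponentially.}
\medskip

Thus $o(n^{-1/2})$ suffices, $O(n^{-1/2})$ does not, and the number $8$ in \eqref{eq:hyp} cannot be replaced by $\infty$. We do not determine the best constant. Also, unlike several of the works above, we consider only full shifts.

For H\"older continuous $\log g$, the criterion has the following quantitative form.

\medskip
\noindent\textbf{Theorem C} (cf.\ Theorem \ref{thm:cheeger} and Remark \ref{rem:exponent})\textbf{.}
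\textit{If $\delta_n\le Cr^n$ for all $n\geq 0$ and some $r<1$, then there is $c>0$ such that $\rho(\hT)\le(1+c\iota^2)^{-1}$ for every graph extension. The exponent $2$ is optimal.}
\medskip

The last section contains applications to Schreier graphs and to the uniqueness of $g$-measures. The second of these answers a question from \cite{BCJO}.

\section{$g$-measures, graph extensions and amenability}

In this section we assume only that $\delta_0<\infty$ and $\delta_n\to0$. Both follow from \eqref{eq:hyp}. For $w=w_1\cdots w_n$, set $\varphi_w(x):=\prod_{i=1}^ng(w_i\cdots w_nx)$. Then $w\mapsto\varphi_w(x)$ is a probability on $\A^n$, which we denote by $\PP_x$, with expectation $\EE_x$. It generates $w$ from right to left, given the past $x$. A $g$-measure satisfies $\int\sum_{w\in\A^n}\varphi_w(x)f(wx)\,d\mu(x)=\int f\,d\mu$ for bounded measurable $f$. In particular $\mu[w]=\int\varphi_w\,d\mu>0$, and
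\begin{equation}\label{eq:distortion}
e^{-\Delta_n}\mu[w]\le\varphi_w(x)\le e^{\Delta_n}\mu[w],\qquad \Delta_n:=\delta_0+\dots+\delta_{n-1}=o(n).
\end{equation}

\subsection{Extensions by graphs}

Set $\kappa_w:=\kappa_{w_n}\circ\dots\circ\kappa_{w_1}$ and $U_wf:=f\circ\kappa_w^{-1}$. The $U_w$ are unitary operators on $\ell^2(\V)$, whose norm we denote by $\|\cdot\|$, and $U_{uw}=U_wU_u$. Define
\[
P_n:=\sum_{w\in\A^n}\mu[w]\,U_w .
\]
The following reduction is the one used in \cite{Jaerisch,JRS}.

\begin{lemma}\label{lem:reduction}
We have $\|P_n\|\le\|\hT^n\|\le e^{\Delta_n}\|P_n\|$, and hence $\rho(\hT)=\lim_n\|P_n\|^{1/n}\le1$. Moreover, $\mu\{x:\kappa_{x_0\cdots x_{n-1}}(u)=v\}\le\|P_n\|$ for all $u,v\in\V$.
\end{lemma}

\begin{proof}
If $F(x,v)=f(v)$, then $P_nf(v)=\int\hT^nF(x,v)\,d\mu(x)$, which gives the lower bound. For general $F$ and $f(v):=\|F(\cdot,v)\|_\infty$, \eqref{eq:distortion} gives $\|\hT^nF(\cdot,v)\|_\infty\le e^{\Delta_n}P_nf(v)$. The measure in the last assertion equals $\langle P_n\1_u,\1_v\rangle$.
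\end{proof}

\subsection{Amenability}

Let $p(u,v):=\mu\{x:\kappa_{x_0}(u)=v\}$, and let $\partial^\epsilon K$ be the set of $u\in K$ with $p(u,v)>\epsilon$ for some $v\notin K$. Following \cite{JRS}, $\G$ is \emph{$\mu$-amenable} if $\inf_K|\partial^\epsilon K|/|K|=0$ for all $\epsilon>0$. Throughout, $K$ runs through the finite non-empty subsets of $\V$. Set
\[
\chi_K(v):=\int|\hT\1_{X\times K}-\1_{X\times K}|(x,v)\,d\mu(x)=\sum_a\mu[a]\,\1_{\kappa_a(K)\triangle K}(v).
\]
The equality holds because, for fixed $v$, the differences $\1_{\kappa_a(K)}(v)-\1_K(v)$ never have opposite signs. The next statement is essentially contained in \cite{JRS}. We include the proof to show that it needs no transitivity.

\begin{proposition}\label{prop:folner}
Each of the following is equivalent to $\iota=0$.
\begin{enumerate}
\item $\G$ is $\mu$-amenable.
\item There are sets $K_j$ with $|\kappa_a(K_j)\triangle K_j|/|K_j|\to0$ for all $a\in\A$.
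\item $\inf_K|K|^{-1}\sum_v\chi_K(v)=0$.
\item $\inf_K|K|^{-1}\sum_v\chi_K(v)^2=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
The infimum in (iii) is $2\iota$. Since $\mu[a]>0$ for all $a$, dominated convergence shows that (ii) and (iii) are equivalent. For (iv), use $\mu[a]^2|\kappa_a(K)\triangle K|\le\sum_v\chi_K(v)^2\le\sum_v\chi_K(v)$. For (i), use
\[
\epsilon|\partial^\epsilon K|\le\sum_{u\in K,\,v\notin K}p(u,v)=\frac12\sum_v\chi_K(v)\le|\partial^\epsilon K|+|K|\sum_{a:\,\mu[a]\le\epsilon}\mu[a],
\]
where the last sum tends to $0$ with $\epsilon$.
\end{proof}

We also need the classical Cheeger inequality for independent increments.

\begin{lemma}\label{lem:iid}
For $0\le f\in\ell^2(\V)$ we have $\iota^2\|f\|^2\le\sum_a\mu[a]\|U_af-f\|^2$. Furthermore, $\|P_1^\ell\|\le2(1-\iota^2)^{\ell/2}$ for all $\ell\ge1$.
\end{lemma}

\begin{proof}
Let $\|f\|=1$ and $c:=\langle P_1f,f\rangle$, so that $\sum_a\mu[a]\|U_af\pm f\|^2=2\pm2c$. Apply the definition of $\iota$ to the sets $\{f^2>t\}$, integrate over $t>0$ and use the Cauchy--Schwarz inequality. This gives
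\[
2\iota\le\sum_a\mu[a]\,\|(U_af)^2-f^2\|_{\ell^1}\le\sqrt{(2-2c)(2+2c)} .
\]
Hence $\iota^2\le2-2c$ and $c\le\sqrt{1-\iota^2}$. Since $|\langle P_1f,f\rangle|\le\langle P_1|f|,|f|\rangle$ for complex $f$, the numerical radius $\mathrm w(P_1)$ is at most $\sqrt{1-\iota^2}$. Every operator $P$ on a complex Hilbert space satisfies $\|P\|\le2\mathrm w(P)$ and Berger's power inequality $\mathrm w(P^\ell)\le\mathrm w(P)^\ell$ (see \cite{Pearcy}). This proves the second assertion.
\end{proof}

\section{Spectral radius and amenability without bounded distortion}

The squares in \eqref{eq:hyp} come from the following form of Hoeffding's lemma. It plays the role of the Hellinger estimates in \cite{JOP,BCJO}.

\begin{lemma}\label{lem:hoeffding}
Let $R>0$ be a random variable with $\EE R=1$ such that $\log R$ takes values in an interval of length $\omega$. Then $\EE R^p\le\exp(p(p-1)\omega^2/8)$ for all real $p\notin(0,1)$.
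\end{lemma}

\begin{proof}
The second derivative of $p\mapsto\log\EE R^p$ is the variance of $\log R$ under a tilted measure, so it is at most $\omega^2/4$. Hence $p(p-1)\omega^2/8-\log\EE R^p$ is convex. It vanishes at $p=0$ and $p=1$.
\end{proof}

We now define the process with an inserted word. For a finite, possibly empty word $w$, let $q(\cdot\,|w)$ be the probability on $\A$ proportional to $(\sup_zg(awz)\cdot\inf_zg(awz))^{1/2}$. The logarithm of this expression is within $\delta_{|w|}/2$ of $\log g(awx)$ for every $x$. Therefore, for fixed $w$ and $x$,
\begin{equation}\label{eq:mid}
a\mapsto\log\frac{q(a|w)}{g(awx)}\quad\text{takes values in an interval of length }\delta_{|w|}.
\end{equation}
Set $\psi_\emptyset:=1$ and $\psi_{aw}:=q(a|w)\psi_w$. For $1\le\ell\le N$, $0\le i<N$ and $x\in X$, define probabilities on $\A^{3N}$ by
\begin{equation}\label{eq:nu}
\nu_{x,i}(w'uw''):=\psi_{w'}\cdot\mu[u_1]\cdots\mu[u_\ell]\cdot\varphi_{w''}(x),\qquad
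\nu_x:=\frac1N\sum_{i=0}^{N-1}\nu_{x,i},
\end{equation}
where $|w''|=i$, $|u|=\ell$ and hence $|w'|>N$. Under $\nu_{x,i}$ the word $w'$ is independent of $u$, and its law does not depend on $x$.

The point of the next proposition is that $c_0$ does not depend on $\ell$. The moment estimate in its proof is modelled on those for multiplicative cascades in \cite{KP}.

\begin{proposition}\label{prop:insertion}
Assume \eqref{eq:hyp}. There is $c_0>0$ such that, for every $\ell$, there are arbitrarily large $N$ with $N\delta_N^2\le16$ and
\[
\nu_x(\Gamma)\ge1/2\ \Longrightarrow\ \PP_x(\Gamma)\ge c_0\qquad\text{for all }x\in X,\ \Gamma\subset\A^{3N}.
\]
The choices of $c_0$ and $N$ depend on $g$ only through $(\delta_n)$.
\end{proposition}

\begin{proof}
\textsc{Step 1: The choice of $N$.} Put $E_n:=\sum_{j<n}\delta_j^2$ and fix $\alpha\in(0,1)$ with $\liminf E_n/\log n<8\alpha$. The sequence $E_n-8\alpha\log n$ is unbounded from below, so it attains a new minimum at infinitely many $N$. For such an $N\ge2\ell$,
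\[
E_N-E_r\le8\alpha\log(N/r)\qquad(1\le r\le N).
\]
The case $r=N-1$ gives $\delta_N^2\le8/(N-1)\le16/N$, and hence $E_{3N}-E_N\le32$. Set $\omega_j:=2\delta_0$ for $j<\ell$, $\omega_j:=\delta_{j-\ell}$ for $j\ge\ell$, and $\Omega_r:=\sum_{j=r}^{3N-1}\omega_j^2$. Then
\begin{equation}\label{eq:Omega}
\begin{aligned}
\Omega_r&\le32+8\alpha\log(2N/r)&&(2\ell\le r\le N),\\
\Omega_r&\le(4\ell+1)\delta_0^2+32+8\alpha\log N&&(0\le r\le N).
\end{aligned}
\end{equation}

\noindent\textsc{Step 2: The densities.} Fix $x$ and let $\F_t$ be generated by the $t$ rightmost letters. The density $L_i:=d\nu_{x,i}/d\PP_x$ equals $\prod_{t=i+1}^{3N}R_{i,t}$, where $R_{i,t}$ is the ratio of the two conditional probabilities of the $t$-th letter from the right. Thus $R_{i,t}$ is $\F_t$-measurable and $\EE_x(R_{i,t}|\F_{t-1})=1$. By \eqref{eq:distortion} and \eqref{eq:mid}, given $\F_{t-1}$, the variable $\log R_{i,t}$ lies in an interval of length $\omega_{t-i-1}$. Repeated use of Lemma \ref{lem:hoeffding} gives
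\begin{equation}\label{eq:moments}
\EE_x\Big(\prod_{t>i+r}R_{i,t}^{\,p}\,\Big|\,\F_{i+r}\Big)\le e^{p(p-1)\Omega_r/8}\qquad(p\ge1,\ 0\le r\le N).
\end{equation}

\noindent\textsc{Step 3: A moment of the average.} Put $Z:=d\nu_x/d\PP_x=N^{-1}\sum_iL_i$ and $s:=(1-\alpha)/2$. Let $\mathcal D$ be the set of powers of two in $[1,N)$. For $r\in\mathcal D$, let $S_{i,r}$ be the sum of the $L_j$ with $j<N$ and $r\le j-i<2r$. By telescoping and the subadditivity of $t\mapsto t^s$,
\[
\Big(\sum_iL_i\Big)^{1+s}\le(1+s)\sum_iL_i\Big(\sum_{j\ge i}L_j\Big)^s\le2\sum_i\Big(L_i^{1+s}+\sum_{r\in\mathcal D}L_iS_{i,r}^s\Big).
\]
The $L_j$ in $S_{i,r}$ contain only factors with $t>i+r$, so $\EE_x(S_{i,r}|\F_{i+r})\le r$. H\"older's inequality and \eqref{eq:moments} with $p=1/(1-s)$ yield
\[
\EE_x\Big(S_{i,r}^s\prod_{t>i+r}R_{i,t}\,\Big|\,\F_{i+r}\Big)\le r^s\exp\frac{s\,\Omega_r}{8(1-s)} .
\]
The product of the remaining factors of $L_i$ is $\F_{i+r}$-measurable with mean one, so $\EE_x(L_iS_{i,r}^s)$ satisfies the same bound. Estimating $\EE_xL_i^{1+s}$ by \eqref{eq:moments} as well, we obtain
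\[
\EE_xZ^{1+s}\le2N^{-s}\exp\frac{s\,\Omega_0}{8(1-s)}+2\sum_{r\in\mathcal D}\Big(\frac rN\Big)^s\exp\frac{s\,\Omega_r}{8(1-s)} .
\]
Let $\beta:=s-s\alpha/(1-s)$, which is positive. By \eqref{eq:Omega}, the summand with index $r\ge2\ell$ is at most $2e^4(r/N)^\beta$. For fixed $\ell$, all other terms together are $O(N^{-\beta})$. Hence $\EE_xZ^{1+s}\le C:=1+4e^4/(1-2^{-\beta})$ once $N$ is large. Finally, H\"older's inequality gives $\nu_x(\Gamma)^{1+s}\le C\,\PP_x(\Gamma)^s$, and we take $c_0:=(2^{1+s}C)^{-1/s}$.
\end{proof}

\begin{theorem}\label{thm:main}
Assume \eqref{eq:hyp} and let $T$ be any graph extension. Then $\rho(\hT)=1$ if and only if the equivalent conditions of Proposition \ref{prop:folner} hold. Moreover, for each $\iota_0>0$ there is $\rho_0<1$, depending only on $\iota_0$ and $(\delta_n)$, such that $\iota\ge\iota_0$ implies $\rho(\hT)\le\rho_0$.
\end{theorem}

\begin{proof}
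Suppose first that $\iota=0$. Take $K_j$ as in Proposition \ref{prop:folner} and $f_j:=|K_j|^{-1/2}\1_{K_j}$. Then $\|U_wf_j-f_j\|\to0$ for every letter $w$, and hence for every word $w$. So $\langle P_nf_j,f_j\rangle\to1$ for each $n$, and $\rho(\hT)=1$ by Lemma \ref{lem:reduction}.

Now suppose that $\iota\ge\iota_0>0$. Put $B:=e^{48}$ and $b:=c_0^2/(2B)$. Choose $\tau\in(0,1/2]$, then $\epsilon>0$, and then, by Lemma \ref{lem:iid}, $\ell$ such that
\[
\lambda:=(2B)^\tau(1-b)^{1/2}<1,\qquad(2\epsilon)^\tau\le b,\qquad\|P_1^\ell\|\le\epsilon .
\]
Let $N$ be given by Proposition \ref{prop:insertion}. Fix $z\in X$, write $x^*:=x_0\cdots x_{N-1}z$, and define the weights
\[
m_x(w):=\varphi_w(x^*)+\epsilon^{-1}\nu_{x^*}(w),\qquad w\in\A^{3N}.
\]
Extend them to $\A^{3Nk}$ by $m^0_x:=1$ and $m_x^{k+1}(\tilde ww):=m^k_{wx}(\tilde w)\,m_x(w)$, where $|w|=3N$. By induction, $m_x^k$ depends only on the first $N$ letters of $x$.

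\medskip
\noindent\textsc{Step 1: The weighted operators.} We claim that $A_k(x):=\sum_wm_x^k(w)U_w$ has norm at most $2^k$. We have
\[
A_{k+1}(x)=\sum_{w\in\A^{3N}}m_x(w)\,U_wA_k(wx).
\]
By the induction hypothesis, the term $\varphi_w(x^*)$ of $m_x(w)$ contributes at most $2^k$ to the norm. For $w=w'uw''$ as in \eqref{eq:nu}, we have $A_k(wx)=A_k(w'z)$, since $|w'|>N$. We can therefore sum over $u$ first:
\[
\sum_w\nu_{x^*,i}(w)\,U_wA_k(wx)=\sum_{w',w''}\psi_{w'}\varphi_{w''}(x^*)\,U_{w''}P_1^\ell U_{w'}A_k(w'z).
\]
This has norm at most $\epsilon2^k$, which proves the claim.

\medskip
\noindent\textsc{Step 2: The weights are typically large.} Write $m_x(w)/\varphi_w(x)=Y(w)W(w)$, where
\[
Y(w):=\frac{\varphi_w(x^*)}{\varphi_w(x)},\qquad W(w):=1+\frac{\nu_{x^*}(w)}{\epsilon\,\varphi_w(x^*)} .
\]
Here $Y$ is a product of $3N$ factors of conditional mean one whose logarithms lie in $[-\delta_N,\delta_N]$. By Lemma \ref{lem:hoeffding}, both $\EE_xY^2$ and $\EE_xY^{-1}$ are at most $\exp(3N\delta_N^2)\le B$.

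The set $\Gamma:=\{w:\nu_{x^*}(w)\ge\varphi_w(x^*)/2\}$ satisfies $\nu_{x^*}(\Gamma)\ge1/2$. Hence $\EE_x(Y\1_\Gamma)=\PP_{x^*}(\Gamma)\ge c_0$, and the Cauchy--Schwarz inequality gives $\PP_x(\Gamma)\ge2b$. Since $W\ge1$ everywhere and $W\ge1/(2\epsilon)$ on $\Gamma$, it follows that
\[
\EE_xW^{-\tau/(1-\tau)}\le\EE_xW^{-\tau}\le1-2b+(2\epsilon)^\tau\le1-b.
\]
By H\"older's inequality, $\EE_x(YW)^{-\tau}\le B^\tau(1-b)^{1-\tau}\le2^{-\tau}\lambda$. This bound is uniform in $x$, so it can be applied block by block. For $R(w):=m_x^k(w)/\varphi_w(x)$ on $\A^{3Nk}$ we obtain
\[
\EE_xR^{-\tau}\le2^{-k\tau}\lambda^k .
\]

\noindent\textsc{Step 3: Conclusion.} Let $f,f'\ge0$ be unit vectors and $\Phi(w):=\langle U_wf,f'\rangle\in[0,1]$. By Step 1, $\EE_x(\Phi R)\le2^k$. Since $\Phi\le(\Phi R)^{\tau/(1+\tau)}R^{-\tau/(1+\tau)}$, H\"older's inequality gives
\[
(\EE_x\Phi)^{1+\tau}\le\big(\EE_x(\Phi R)\big)^\tau\,\EE_xR^{-\tau}\le\lambda^k .
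\]
Thus $\langle P_{3Nk}f,f'\rangle=\int\EE_x\Phi\,d\mu(x)\le\lambda^{k/2}$. As $P_{3Nk}$ preserves positivity, its norm is at most $\lambda^{k/2}$. Lemma \ref{lem:reduction} gives $\rho(\hT)\le\lambda^{1/(6N)}<1$.
\end{proof}

In the H\"older case, an energy estimate gives the correct dependence on $\iota$.

\begin{theorem}\label{thm:cheeger}
Suppose that $\delta_n\le C_0r^n$ for all $n\ge0$, where $0<r<1$. There is $c=c(C_0,r)>0$ such that $\rho(\hT)\le(1+c\iota^2)^{-1}$ for every graph extension.
\end{theorem}

\begin{proof}
We may assume that $\iota>0$, so that $\rho:=\rho(\hT)<1$. Put $\Delta:=\sum_j\delta_j$. The constants $C_i$ below depend only on $C_0$ and $r$. Fix a unit vector $f\ge0$ and define $F_n:X\to\ell^2(\V)$ by $F_0:=f$ and $F_{n+1}(x):=\sum_ag(ax)U_aF_n(ax)$. Then $\int F_n\,d\mu=P_nf$. With $a_n:=\int\|F_n\|^2d\mu$, we have
\[
e_n^2:=\int\|U_{x_0}F_n(x)-F_{n+1}(\theta x)\|^2d\mu(x)=a_n-a_{n+1}.
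\]

\noindent\textsc{Step 1: Oscillation.} Define $o_{n,j}\ge0$ by
\[
o_{n,j}^2:=\iint\sum_{w\in\A^j}\varphi_w(y)\|F_n(wx)-F_n(wy)\|^2d\mu(x)\,d\mu(y).
\]
We use the identity
\begin{align*}
F_{n+1}(wx)-F_{n+1}(wy)={}&\sum_a\big(g(awx)-g(awy)\big)\big(U_aF_n(awx)-F_{n+1}(wx)\big)\\
&+\sum_ag(awy)\,U_a\big(F_n(awx)-F_n(awy)\big),
\end{align*}
together with $|g(awx)-g(awy)|\le(e^{\delta_j}-1)g(awx)$ and $\varphi_w(y)\le e^\Delta\varphi_w(x)$. The inequalities of Jensen and Minkowski give $o_{n+1,j}\le C_1\delta_je_n+o_{n,j+1}$. Since $o_{0,j}=0$, we get $o_{n,0}\le C_1\sum_{j<n}\delta_je_{n-1-j}$. Moreover $\int\|F_n-P_nf\|^2d\mu\le o_{n,0}^2$, and hence
\begin{equation}\label{eq:energy}
\sum_a\mu[a]\,\|U_aP_nf-P_{n+1}f\|^2\le(e_n+o_{n,0}+o_{n+1,0})^2 .
\end{equation}

\noindent\textsc{Step 2: Summation over time.} Let $1<\lambda<\min\{1/\rho,r^{-1/2},2\}$ and $A:=\sum_n\lambda^{2n}a_n$. This sum is finite, since $a_n\le\|\hT^n\|^2$, and
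\[
\sum_n\lambda^{2n}e_n^2=A-\lambda^{-2}(A-1)\le2(\lambda-1)A+1.
\]
By Young's inequality, $\sum_n\lambda^{2n}o_{n,0}^2\le C_2\sum_n\lambda^{2n}e_n^2$. Put $h_n:=\lambda^nP_nf$ and $h:=(\sum_nh_n^2)^{1/2}$. Then $e^{-2\Delta}A\le\|h\|^2\le A$, by \eqref{eq:distortion} and Jensen's inequality. The reverse triangle inequality at each vertex gives $\|U_ah-h\|^2\le1+\sum_n\|U_ah_n-h_{n+1}\|^2$, where
\[
U_ah_n-h_{n+1}=\lambda^n(U_aP_nf-P_{n+1}f)-(\lambda-1)\lambda^nP_{n+1}f.
\]
Applying Lemma \ref{lem:iid} to $h$ and using \eqref{eq:energy}, we obtain $\iota^2A\le C_3((\lambda-1)A+1)$.

\medskip
\noindent\textsc{Step 3: Conclusion.} Let $c:=\min\{1/(2C_3),r^{-1/2}-1,1\}$ and suppose that $1/\rho\le1+c\iota^2$. Step 2 gives $A\le D:=2C_3/\iota^2$ for all $\lambda\in(1,1/\rho)$. Hence $\sum_k\rho^{-2k}\|P_kf\|^2\le D$ for all unit vectors $f\ge0$, and in particular $\|P_m\|^2\le D\rho^{2m}$ for all $m$. We finish with the usual argument of Datko and Pazy. Since $P_nf\le e^\Delta P_{n-k}P_kf$ pointwise,
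\[
n\rho^{-2n}\|P_nf\|^2\le e^{2\Delta}D\sum_{k=1}^n\rho^{-2k}\|P_kf\|^2\le e^{2\Delta}D^2 .
\]
So $\rho^{-n}\|P_n\|\to0$, which contradicts $\rho^n\le\|\hT^n\|\le e^\Delta\|P_n\|$.
\end{proof}

\begin{remark}\label{rem:exponent}
Subdivide each edge of the $3$-regular tree into $m$ edges and colour the edges properly with three colours. Let $\kappa_a$ exchange the endpoints of each edge of colour $a$ and fix all other vertices, and let $\mu$ be the uniform Bernoulli measure. Then $\iota$ is of order $1/m$. Also $P_n=P_1^n$ with $P_1$ self-adjoint, and a tent function on one subdivided edge shows that $1-\rho(\hT)=O(m^{-2})$. So the exponent $2$ cannot be lowered.
\end{remark}

\section{A non-amenable extension with spectral radius one}

Let $G$ be the free product of three groups of order two, with identity $e$, standard set of generators $S$ and word length $|\cdot|$. Let $\G$ be its Cayley graph, the $3$-regular tree, with a loop added at each vertex.

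\begin{theorem}\label{thm:example}
There are a finite alphabet $\A$, a surjection $\gamma:\A\to S\cup\{e\}$ and a $g$-function with $\inf g>0$ and $\delta_n=O(n^{-1/2})$ such that every $g$-measure $\mu$ satisfies
\begin{equation}\label{eq:returns}
\lim_{n\to\infty}\sqrt[n]{\mu\{x:\gamma(x_0)\cdots\gamma(x_{n-1})=e\}}=1 .
\end{equation}
The extension given by $\kappa_a(v):=v\gamma(a)$ is topologically transitive and has uniform loops. It satisfies $\rho(\hT)=1$, although $\G$ is not $\mu$-amenable.
\end{theorem}

Such a $g$ has at least one $g$-measure, because $X$ is compact and $g$ is continuous.

The idea is to let a hierarchy of controllers undo the displacement of the walk. Level $k$ works on a time scale $n_k$ and stores a part $d_k$ of the displacement. It announces the last letter of $d_k$ through a bias of size $n_k^{-1/2}$, which can just be read from $n_k$ symbols. The letter then passes to level $k-1$, and so on, until level $0$ makes the corresponding step. What a level cannot remove in time is handed to the level above.

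Transmitting information between scales by weak biases goes back to the examples of non-unique $g$-measures in \cite{BK,BHS}, where the variations are not $O(n^{-1/2})$. The hierarchical correction of errors is in the spirit of \cite{Gacs}. At the critical order the signal-to-noise ratio does not improve with $k$, and we control the resulting errors by a Peierls argument.

\subsection{The construction}

Put $M:=300$, $L:=1000$, $n_k:=L^k$ and $\epsilon_k:=1/(4\sqrt{n_k})$ for $k\ge0$. Let $Q$ be a large even integer, to be fixed later. A letter $a\in\A$ is an array of signs $a(i,s,l)\in\{\pm1\}$, indexed by $i\in\Z/2\Z$, $s\in S$ and $1\le l\le Q$. Set $a^{i,s}:=Q^{-1}\sum_la(i,s,l)$. Level indices in superscripts are read modulo $2$, and all intervals are intervals of integers.

To a sequence of letters $(y_t)_{t\in\Z}$ we associate symbols $D_k(t),f_k(t),\sigma_k(t)\in S\cup\{e\}$, elements $d_k(t),h_k(t)\in G$, and certain times called alarms. By convention, $h_{-1}\equiv e$ and level $-1$ has no alarms.

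\begin{description}
\item[Reading.] We put $D_k(t):=s$ if $s$ is the only element of $S$ with
\begin{equation}\label{eq:read}
\frac1{n_k}\sum_{t-n_k<u\le t}\Big(y_u^{k,s}-\sum_{j<k,\ j\equiv k\,(2)}\epsilon_j\1_{\{\sigma_j(u)=s\}}\Big)>\frac{\epsilon_k}2 .
\end{equation}
If there is no unique such $s$, then $D_k(t):=e$. Level $k$ is \emph{ready} at $t$ if $D_k=e$ on $(t-n_k,t)$. Put $f_k(t):=D_k(t)$ if it is ready, and $f_k(t):=e$ otherwise. Level $k$ \emph{fires} at $t$ if $f_k(t)\ne e$. Its firings are therefore at least $n_k$ apart.

\item[Timing.] An \emph{event} of level $k$ is a time at which level $k$ fires, level $k+1$ fires, or level $k-1$ has an alarm. Level $k$ is \emph{busy} at $t$ if it has an event in $(t-3n_k,t]$. It \emph{overflows} at $t$ if it is busy throughout $[t-Mn_k,t]$. It \emph{holds} at $t$ if it is busy and does not overflow.

\item[Storing.] We put $h_k(t):=e$ if level $k$ holds at $t$, and $d_k(t):=e$ if it does not. In both cases, the other element is defined by
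\begin{equation}\label{eq:update}
h_k(t)\,d_k(t)=f_{k+1}(t)\,d_k(t-1)\,f_k(t)\,h_{k-1}(t).
\end{equation}
Level $k$ has an \emph{alarm} at $t$ if it overflows at $t$ or $h_k(t)\ne e$.

\item[Sending.] If level $k$ is ready at $t$ and $d_k(t-1)\ne e$, then $\sigma_k(t)$ is the last letter of the reduced word $d_k(t-1)$. Otherwise $\sigma_k(t):=e$.
\end{description}

Level $0$ is always ready, so $f_0(t)=D_0(t)$ is a function $\gamma(y_t)$ of the current letter. The map $\gamma:\A\to S\cup\{e\}$ is onto.

\begin{lemma}\label{lem:memory}
These rules determine all quantities uniquely and commute with translations of time. Both $\sigma_k(t)$ and $d_k(t-1)$ are functions of the $4n_{k+1}$ letters preceding time $t$.
\end{lemma}

\begin{proof}
We argue by induction on $k\ge0$. At stage $k$ we define $D_{k+1}(t)$, $f_{k+1}(t)$, $d_k(t)$, $h_k(t)$, $\sigma_k(t+1)$, and whether $t$ is an alarm of level $k$. We call these the data of stage $k$ at time $t$. There is no circularity, since $D_{k+1}$ involves $\sigma_j$ only for $j\le k-1$.

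Level $k$ cannot hold at $Mn_k+1$ consecutive times. So $d_k$ is set to $e$ somewhere in $[t-1-Mn_k,t-1]$, and \eqref{eq:update} can be solved from there on. This requires only $f_k$, $f_{k+1}$, $h_{k-1}$ and the alarms of level $k-1$ on $[t-(2M+3)n_k,t]$. As $2M+3\le L$, the data of stage $k$ at time $t$ depend only on the letters and the data of earlier stages in $[t-3n_{k+1},t]$. It remains to note that $3(n_1+\dots+n_{k+1})<4n_{k+1}$.
\end{proof}

Given $x\in X$, put $y_{t-1-j}:=x_j$ for $j\ge0$ and define
\[
m^{i,s}(t):=\sum_{k\equiv i\,(2)}\epsilon_k\1_{\{\sigma_k(t)=s\}}\in[0,\tfrac12],\qquad
g(ax):=\prod_{i,s,l}\frac{1+a(i,s,l)\,m^{i,s}(t)}2 .
\]
This is a $g$-function with $g\ge4^{-6Q}$. If two points of $X$ share their first $n\ge1$ letters, then by Lemma \ref{lem:memory} their values of $m^{i,s}(t)$ differ by at most $\sum_{k:\,4n_{k+1}>n}\epsilon_k\le\sqrt{L/n}$. Hence
\begin{equation}\label{eq:var}
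\delta_n\le12Q\sqrt{L/n}\qquad(n\ge1).
\end{equation}

Fix a letter $a_0$ with $a_0^{i,s}=0$ for all $i,s$. From now on $y_t=a_0$ for $t\le0$, and $y_1,y_2,\ldots$ are generated successively by $g$. We denote the law of this process by $\PP$. By induction on $k$, there are no events or alarms at times $t\le0$, and $D_k,f_k,d_k,h_k,\sigma_k$ all equal $e$ there.

Put $v(t):=\gamma(y_1)\cdots\gamma(y_t)$ and $\pi_k(t):=d_k(t)\cdots d_0(t)$. Since $f_k(t)^2=e$, induction on $k$ in \eqref{eq:update} gives $h_k(t)\pi_k(t)=f_{k+1}(t)\pi_k(t-1)f_0(t)$. Solving for $f_0(t)$ and multiplying over $t$, we obtain
\begin{equation}\label{eq:telescope}
v(N)=f_{k+1}(1)h_k(1)\cdots f_{k+1}(N)h_k(N)\,\pi_k(N).
\end{equation}
To show that the walk has zero speed, it therefore suffices to control $\sum_t|h_k(t)|$ for large $k$.

\subsection{The noise}

Put $\xi_t^{i,s}:=y_t^{i,s}-m^{i,s}(t)$, which vanishes for $t\le0$. A time $t$ is \emph{$k$-noisy} if $|\sum_{t-n_k<u\le t}\xi_u^{k,s}|\ge\sqrt{n_k}/16$ for some $s$.

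Suppose that $t$ is not $k$-noisy. Then the noise contributes less than $\epsilon_k/4$ in absolute value to the left hand side of \eqref{eq:read}, and the levels above $k$ contribute between $0$ and $\epsilon_k/4$. What remains is $\epsilon_k$ times the frequency of $\sigma_k=s$ in $(t-n_k,t]$. Consequently, for such $t$ and for $s\in S$:
\begin{enumerate}[label=(\alph*)]
\item if $\sigma_k=s$ throughout $(t-n_k,t]$, then $D_k(t)=s$;
\item if $D_k(t)=s$, then $\sigma_k(u)=s$ for some $u\in(t-n_k,t]$.
\end{enumerate}

A \emph{$k$-cell} is an interval $(jn_k,(j+1)n_k]$ with $j\ge0$. It is \emph{bad} if it contains a $k$-noisy time.

\begin{lemma}\label{lem:noise}
Let $\mathcal B$ be a finite set of cells of arbitrary levels. The probability that all of them are bad is at most $\eta^{|\mathcal B|}$, where $\eta:=6\exp(-Q/2^{16})$.
\end{lemma}

\begin{proof}
For a $k$-cell $I=(jn_k,(j+1)n_k]$, let $I^*:=((j-1)n_k,(j+1)n_k]$. If $I$ is bad, then there are $s\in S$ and a sign such that the partial sum $\pm n_k^{-1/2}\sum_{u\in I^*,\,u\le t}\xi_u^{k,s}$ is at least $1/32$ for some $t\in I^*$. Fix one of the $6^{|\mathcal B|}$ choices of a generator and a sign for each $I\in\mathcal B$.

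For $t\in I^*$, let $H_t^I\in\mathbb R^6$ be $\pm n_k^{-1/2}$ times the unit vector with index $(k,s)$, provided that the chosen partial sum has stayed below $1/32$ before time $t$. In all other cases let $H_t^I:=0$. Then $H_t:=\sum_{I\in\mathcal B}H_t^I$ is determined by the letters before $t$. If all the chosen partial sums reach $1/32$, then $\sum_t\langle H_t,\xi_t\rangle\ge|\mathcal B|/32$.

Each $t$ lies in at most two intervals $I^*$ of each level. So the Euclidean norm of $H_t$ is at most $4n_k^{-1/2}$, where $k$ is the lowest level of a cell $I\in\mathcal B$ with $t\in I^*$. Since $|I^*|=2n_k$, it follows that $\sum_t|H_t|^2\le32|\mathcal B|$.

Given the past, the signs in $y_t$ are independent. By Hoeffding's lemma, the conditional expectation of $\exp(\tau\langle H_t,\xi_t\rangle)$ is thus at most $\exp(\tau^2|H_t|^2/(2Q))$. Therefore
\[
\PP\Big(\sum_t\langle H_t,\xi_t\rangle\ge\frac{|\mathcal B|}{32}\Big)\le\exp\Big(-\frac{\tau|\mathcal B|}{32}+\frac{16\tau^2|\mathcal B|}Q\Big),
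\]
and we take $\tau:=Q/2^{10}$.
\end{proof}

\subsection{Alarms are caused by clusters of bad cells}

The arguments in this part are deterministic. Fix $N\ge1$. A \emph{$k$-episode} is a non-empty set obtained by taking a maximal interval on which level $k$ is busy, adding the time which follows it (the \emph{closing time}), and intersecting with $[1,N]$. The first time $t_0$ of an episode is an event, and $d_k(t_0-1)=e$. Distinct $k$-episodes are disjoint and begin more than $3n_k$ apart. Hence a $k$-cell meets at most two of them and contains the first time of at most one.

If level $k$ is not busy at $t$, then $h_k(t)=d_k(t-1)$, which equals $e$ unless level $k$ holds at $t-1$. So every alarm in $[1,N]$ lies in an episode. We call an episode \emph{failed} if it contains an alarm of its level. Its alarms are then either all of its busy times from $t_0+Mn_k$ on, or its closing time alone. In both cases they form an interval of events of level $k+1$. They thus lie in a single $(k+1)$-episode, of which the failed episode is called a \emph{child}.

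For a $k$-episode $E$, let $b(E)$ be the number of bad $k$-cells meeting $E$, and put
\[
\lambda(E):=|E|/n_k,\qquad z(E):=\sum_{t\in E}|h_k(t)|.
\]

\begin{lemma}\label{lem:failed}
A failed episode satisfies $\lambda(E)\ge M$ or $b(E)\ge1$.
\end{lemma}

\begin{proof}
Suppose that $\lambda(E)<M$ and $b(E)=0$. There is no overflow, so the alarm occurs at the closing time $t$. The last event is $t_1:=t-3n_k$, and on $[t_1,t)$ the element $d_k$ is constant and equal to $h_k(t)\ne e$. Let $s$ be its last letter.

Level $k$ is ready at some time in $(t_1,t_1+2n_k]$. Indeed, otherwise $\sigma_k=e$ on this interval, so $D_k=e$ on $[t_1+n_k,t_1+2n_k]$ by (b), and level $k$ is ready at $t_1+2n_k$ after all. A level which is ready and does not fire is still ready at the next time. Since there is no event in $(t_1,t]$, level $k$ is therefore ready on $(t-n_k,t]$, and $\sigma_k=s$ there. By (a) it fires at $t$, which is a contradiction.
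\end{proof}

\begin{lemma}\label{lem:balance}
If $E$ is a $k$-episode with children $E_1,\ldots,E_r$, where $r\ge0$, then
\[
z(E)+\frac{\lambda(E)}3\le\sum_{i=1}^rz(E_i)+5\big(3+2r+b(E)\big)+\frac5L\Big(\lambda(E)+\sum_{i=1}^r\lambda(E_i)\Big).
\]
\end{lemma}

\begin{proof}
Let $t_0:=\min E$. Call $t\in E$ \emph{exceptional} if it equals $t_0$ or $t_0+Mn_k$, is $k$-noisy, is a firing of level $k+1$, or is an alarm of level $k-1$. The number $q\ge1$ of $k$-cells which contain an exceptional time satisfies
\begin{equation}\label{eq:q}
q\le2+b(E)+\Big(1+\frac{\lambda(E)}L\Big)+\sum_{i=1}^r\Big(2+\frac{\lambda(E_i)}L\Big).
\end{equation}
Call a firing of level $k$ at $t\in E$ \emph{regular} if $(t-n_k,t]$ contains no exceptional time, and let $p$ be the number of regular firings. Every other event in $E$ lies in one of the $q$ cells or in the cell following one of them. In particular, $E$ contains at most $2q$ irregular firings of level $k$. It also contains at most $q$ firings of level $k+1$.

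Consider a regular firing $f_k(t)=s$. Then $[t-n_k,t]\subset E$, and by (b) there is $u\in(t-n_k,t]$ such that $d_k(u-1)$ ends in $s$. In particular, level $k$ holds at $u-1$. As $t_0+Mn_k\notin[u,t]$, it holds throughout $[u,t]$. In this interval, the only non-trivial factor among $f_k,f_{k+1},h_{k-1}$ is $f_k(t)$. Hence $d_k(t-1)=d_k(u-1)$, and so $|d_k(t)|=|d_k(t-1)|-1$ and $h_k(t)=e$.

At all other times, \eqref{eq:update} gives
\[
|h_k(t)|+|d_k(t)|\le|d_k(t-1)|+|f_{k+1}(t)|+|f_k(t)|+|h_{k-1}(t)|.
\]
Summing over $E$, we find $z(E)\le\sum_iz(E_i)+3q-p$.

Finally, each busy time of $E$ lies in $[t,t+3n_k)$ for some event $t\in E$. Therefore $|E|\le3n_kp+5n_kq+1$, and so $\lambda(E)\le3p+6q$. It follows that $z(E)+\lambda(E)/3\le\sum_iz(E_i)+5q$, and \eqref{eq:q} completes the proof.
\end{proof}

Call two cells adjacent if they are consecutive cells of the same level, or if they intersect and their levels differ by one. This defines a graph of degree at most $L+3$. A \emph{cluster} is a finite connected set $\mathcal C$ of cells of which at least $|\mathcal C|/256$ are bad.

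\begin{proposition}\label{prop:cluster}
For each failed $k$-episode $E_*$, there is a cluster $\mathcal C$ which contains the $k$-cell of $\min E_*$ and satisfies $z(E_*)\le60|\mathcal C|$.
\end{proposition}

\begin{proof}
Let $\mathcal T$ be the finite tree consisting of $E_*$ and all of its descendants. Let $J:=|\mathcal T|$, and let $\Lambda$ and $B$ be the sums of $\lambda(E)$ and $b(E)$ over $\mathcal T$. All episodes in $\mathcal T$ are failed, so $J\le\Lambda/M+B$ by Lemma \ref{lem:failed}. The numbers of children add up to $J-1$. Summing Lemma \ref{lem:balance} over $\mathcal T$ therefore gives
\[
z(E_*)+\frac\Lambda3\le25J+5B+\frac{10\Lambda}L\le\frac\Lambda{12}+\frac\Lambda{100}+30B .
\]
Hence $z(E_*)\le30B$, $\Lambda\le125B$ and $J\le3B/2$.

Let $\mathcal C$ consist of all cells which meet an episode in $\mathcal T$ of their own level. Since each child intersects its parent, $\mathcal C$ is connected. Moreover $|\mathcal C|\le\Lambda+2J\le128B$. A cell meets at most two episodes of its level, so $\mathcal C$ contains at least $B/2$ bad cells. Thus $\mathcal C$ is a cluster and $z(E_*)\le60|\mathcal C|$.
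\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:example}]
\textsc{Step 1: Clusters are small.} Choose $Q$ so large that $2(L+3)^2\eta^{1/256}\le1/2$. A given cell lies in at most $(L+3)^{2j}$ connected sets of $j$ cells, and each of these has $2^j$ subsets. By Lemma \ref{lem:noise}, the probability that the cell lies in a cluster of size $j$ is at most $(L+3)^{2j}2^j\eta^{j/256}\le2^{-j}$. So the supremum of the sizes of the clusters containing it has expectation at most $\sum_jj2^{-j}=2$.

\medskip
\noindent\textsc{Step 2: Zero speed.} Each $k$-cell contains the first time of at most one $k$-episode. By Step 1 and Proposition \ref{prop:cluster},
\[
\EE\sum_{t=1}^N|h_k(t)|\le120\lceil N/n_k\rceil .
\]
Level $k+1$ fires at most $\lceil N/n_{k+1}\rceil$ times in $[1,N]$. By Lemma \ref{lem:memory}, $|\pi_k(N)|$ is bounded by a constant independent of $N$. Hence \eqref{eq:telescope} gives $\limsup_N\EE|v(N)|/N\le121/n_k$ for every $k$. That is, $\EE|v(N)|=o(N)$.

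\medskip
\noindent\textsc{Step 3: Returns.} Let $0<\epsilon<1$ and $N:=n-\lceil\epsilon n\rceil$. For large $n$, we have $|v(N)|\le\epsilon n$ with probability at least $1/2$. In this case some choice of the next $\lceil\epsilon n\rceil$ letters gives $v(n)=e$, because $\gamma$ is onto. Therefore $\PP(v(n)=e)\ge\frac12\cdot4^{-6Q\lceil\epsilon n\rceil}$. The word $y_n\cdots y_1$ has law $\PP_x$ for $x=a_0a_0\cdots$, and $\gamma(y_n)\cdots\gamma(y_1)=v(n)^{-1}$. By \eqref{eq:distortion}, the measure in \eqref{eq:returns} is at least $e^{-\Delta_n}\PP(v(n)=e)$, where $\Delta_n=O(\sqrt n)$ by \eqref{eq:var}. As $\epsilon$ is arbitrary, \eqref{eq:returns} follows, and Lemma \ref{lem:reduction} gives $\rho(\hT)=1$.

The extension is transitive since $\gamma$ is onto, and it has uniform loops since $\kappa_{a_0}$ is the identity. Finally, at least $|K|$ edges of the $3$-regular tree leave any finite set $K$. So $\iota\ge\min_a\mu[a]>0$, and $\G$ is not $\mu$-amenable.
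\end{proof}

\section{Applications to Schreier graphs and to $g$-measures}

\subsection{Schreier graphs}

Let $H$ be a subgroup of a countable group $G$. Recall that $H$ is \emph{co-amenable} if there are finite non-empty sets $K_j\subset H\backslash G$ with $|K_ju\triangle K_j|/|K_j|\to0$ for all $u\in G$. A map $\gamma:\A\to G$ defines an extension by the Schreier graph through $\kappa_a(Hu):=Hu\gamma(a)$. The following criterion needs no symmetry, transitivity or visibility, and no condition on the normal core of $H$.

\begin{corollary}
Assume \eqref{eq:hyp} and that $\gamma(\A)$ generates $G$ as a group. Then $H$ is co-amenable if and only if $\rho(\hT)=1$. In particular, $H$ is co-amenable if
\[
\limsup_{n\to\infty}\sqrt[n]{\mu\{x:\gamma(x_0)\cdots\gamma(x_{n-1})\in H\}}=1 .
\]
\end{corollary}

\begin{proof}
For a given sequence $(K_j)$, the elements $u$ with $|K_ju\triangle K_j|/|K_j|\to0$ form a subgroup of $G$. So co-amenability is condition (ii) of Proposition \ref{prop:folner}. Now apply Theorem \ref{thm:main} and Lemma \ref{lem:reduction}.
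\end{proof}

\subsection{Uniqueness of $g$-measures}

For a finite alphabet, Johansson, \"Oberg and Pollicott showed that the $g$-measure is unique if $\delta_n=o(n^{-1/2})$ (\cite{JOP}). Berger, Conache, Johansson and \"Oberg weakened the hypothesis to $\limsup\sqrt n\,\delta_n<2$ and asked whether $2$ is the critical value (\cite[Remark 1]{BCJO}). Proposition \ref{prop:insertion} shows that it is not.

\begin{corollary}
If \eqref{eq:hyp} holds, there is at most one $g$-measure. In particular, this is the case if $\delta_0<\infty$ and $\limsup\sqrt n\,\delta_n<2\sqrt2$.
\end{corollary}

\begin{proof}
The $g$-measures are the stationary laws of the Markov chain which moves from $x$ to $ax$ with probability $g(ax)$. If there are two of them, then the normalised positive and negative parts of their difference are mutually singular $g$-measures $\mu_1$ and $\mu_2$. Choose a set $\Gamma\subset X$ which depends on finitely many coordinates and satisfies $\mu_1(\Gamma)<c_0$ and $\mu_2(X\setminus\Gamma)<c_0$.

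Apply Proposition \ref{prop:insertion} with $\ell=1$ and with $N$ so large that $\Gamma$ depends only on the first $N$ coordinates. We regard $\Gamma$ as a subset of $\A^{3N}$. By \eqref{eq:nu}, $\nu_x(\Gamma)$ does not depend on $x$. Hence one of the sets $\Gamma$ and $X\setminus\Gamma$ has $\PP_x$-measure at least $c_0$ for all $x$. Integrating over $x$ shows that this set has measure at least $c_0$ under both $\mu_1$ and $\mu_2$, which is a contradiction.
\end{proof}

\end{document}
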